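# The minimum number of edges in list 4-critical and DP 4-critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 6$ we determine the minimum number of edges in an $n$-vertex DP 4-critical graph and in an $n$-vertex list 4-critical graph. For DP-coloring it is $\min\{\lceil(5n-2)/3\rceil,\ \lceil 8n/5\rceil+1\}$. For list coloring it is $\lceil(5n-2)/3\rceil$, the same as for ordinary coloring. The best previous lower bound in both cases was $(8n+1)/5$, for $n\notin\{7,10\}$.

## 1. Introduction

Graphs are simple, while multigraphs may have loops and parallel edges. A *3-cover* of a graph gives each vertex three colors and each edge $uv$ a matching between the colors of $u$ and those of $v$. The graph is *DP 3-colorable* if in every 3-cover one can choose a color at each vertex with no two chosen colors matched.

A graph is *4-critical* (*list 4-critical*, *DP 4-critical*) if it is not 3-colorable (3-choosable, DP 3-colorable) but all its proper subgraphs are. Let $f(n,4)$, $f_\ell(n,4)$ and $f_{\rm DP}(n,4)$ be the minimum numbers of edges of such graphs on $n$ vertices.

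**Previous results.** Kostochka and Yancey [8, 9] proved that $f(n,4)=\lceil(5n-2)/3\rceil$ for $n\ge6$. Rabern [10] proved $f_\ell(n,4)\ge 31n/20$. Bradshaw, Choi, Kostochka and Xu [5] proved
$$f_{\rm DP}(n,4),\ f_\ell(n,4)\ \ge\ \frac{8n+1}{5}\qquad(n\ge6,\ n\notin\{7,10\}).\tag{1}$$
In August 2026, Bradshaw [4] improved the bounds for many colors and recorded (1) as the best known for four. He also reports that a construction by the authors of [5] shows that the coefficient $8/5$ is optimal for DP-coloring.

**New results.** We determine both functions exactly.

**Theorem 1.** *Every $n$-vertex DP 4-critical graph has at least $\min\{\frac{5n-2}{3},\frac{8n+5}{5}\}$ edges. Moreover,*
$$f_{\rm DP}(n,4)=\begin{cases}\lceil(5n-2)/3\rceil&\text{if }6\le n\le25,\\ \lceil 8n/5\rceil+1&\text{if }n\ge25.\end{cases}$$

**Theorem 2.** *Every $n$-vertex list 4-critical graph has at least $\frac{5n-2}{3}$ edges, and at least $\frac{5n}{3}$ edges if it is 3-colorable. Moreover, $f_\ell(n,4)=\lceil(5n-2)/3\rceil$ for all $n\ge6$.*

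For $n\ge25$, Theorem 1 gains one edge over (1) whenever $5\nmid n$, and shows that nothing more can be gained. Theorem 2 raises the asymptotic bound on the average degree from $16/5$ to the optimal $10/3$. It also shows that every 3-colorable graph of maximum average degree less than $10/3$ is 3-choosable.

The construction reported in [4] is not in the October 2024 version of [5], and I have not seen it. Section 6 therefore gives a construction in full, with no claim of novelty.

**Method and credit.** We apply the potential method to the graph polynomial [2] modulo 3, where subgraphs can be contracted. We then lift to the integers by tracking powers of 3. The potential, the collapse to a triangle and the reductions at vertices of degree 3 are modeled on [9]. The weights in Section 5 come from [5]. Encoding 3-covers over $\mathbb F_3$ appears in [6, 7]; see also [3].

We use two outside results. One is the existence of 4-critical graphs with $\lceil(5n-2)/3\rceil$ edges for all $n\ge6$ (see [8]). The other is the following case of the Combinatorial Nullstellensatz [1]: *if a polynomial over a field has a monomial of maximum total degree with all exponents at most 2, then it does not vanish identically on any product of 3-element sets.*

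## 2. The graph polynomial modulo 3

The *potential* of a multigraph is $\rho(G)=5|V(G)|-3|E(G)|$. The set function $\rho_G(R)=\rho(G[R])$ is submodular. Subgraphs are always nonempty.

A *diamond* is $K_4$ minus an edge. A vertex is *low* if it has degree 3, and a *low triangle* is a set of three low vertices inducing $K_3$. Deleting a low triangle raises the potential by 3. We write $\partial R$ for the set of edges with exactly one end in $R$, and call those ends the *boundary vertices* of $R$. The operation $G+uv$ always adds a new edge.

For nonempty $R\subseteq V(G)$ we use two operations, both of which keep parallel edges.

* $G/R$ is obtained by deleting the edges inside $R$ and identifying $R$ to one vertex.
* For $s:R\to\mathbb F_3$, the multigraph $G_s$ is obtained by replacing $G[R]$ with a triangle $y_0y_1y_2$ and moving the end $v\in R$ of each edge of $\partial R$ to $y_{s(v)}$.

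For $G$ with vertex set $V$, define, up to sign,
$$P_G=\prod_{uv\in E(G)}(x_u-x_v)\ \in\ \mathbb Z[x_v:v\in V]/(x_v^3:v\in V).$$
Let $A_V$ be this ring modulo 3. Call $G$ *null* if $P_G=0$ in $A_V$.

The cube of every linear form vanishes in $A_V$, so linear substitutions are well defined there. Let $P_G^z$ be $P_G$ with $x_z=0$. The substitution $x_v\mapsto x_v-x_z$ recovers $P_G$ from $P_G^z$ in $A_V$. Hence $G$ is null if and only if $P_G^z\equiv0\pmod 3$.

**Lemma 3.** *Let $v\in R\subseteq V$, and let $Q\in A_R$ be homogeneous with $x_vQ\ne0$. There is $s:R\to\mathbb F_3$ with $s(v)\neq0$ such that, for all $N\in A_V$,*
$$QN=0\quad\Longrightarrow\quad y_1y_2(y_1-y_2)N_s=0.$$
*Here $y_1,y_2$ are new variables with $y_1^3=y_2^3=0$, we put $y_0=0$, and $N_s$ is obtained by substituting $y_{s(u)}$ for $x_u$ for all $u\in R$.*

*Proof.* The annihilator $I$ of $Q$ in $A_R$ is a proper homogeneous ideal not containing $x_v$. So there is a vector $s$ with $s(v)\ne0$ at which all linear forms in $I$ vanish.

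Let $J=(y_1+y_2,\,y_1^2)$. Modulo $J$ we have $y_{s(u)}=s(u)y_1$, so the substitution maps $I$ into $J$. If $QN=0$, then all coefficients of $N$, as a polynomial in the variables outside $R$, lie in $I$. Thus $N_s\in J$. Both generators of $J$ annihilate $y_1y_2(y_1-y_2)$. ∎

**Lemma 4.** *Let $G$ be loopless and null.*

*(a) If $G[R]$ is not null, then $G/R$ is null.*

*(b) If $u,v\in R$ and $G[R]+uv$ is not null, then $G_s$ is null for some $s$ with $s(u)\ne s(v)$.*

*(c) If a low vertex $p$ has distinct neighbors $a,b$, then identifying $a$ and $b$ in $G-p$ gives a null multigraph.*

*(d) Suppose low vertices $p,q$ have neighbors $q,c,a$ and $p,c,b$ respectively, where $a,b,c\notin\{p,q\}$. Then $G-p-q+ab$ is null.*

*Proof.* (a) Choose $z\in R$ and write $P_G^z=P_{G[R]}^zN$. Every coefficient of $N$, as a polynomial in the variables outside $R$, annihilates $P_{G[R]}^z\neq0$ and so has constant term zero. Setting all variables of $R$ to zero in $N$ gives $P^z_{G/R}=0$.

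(b) Set $x_u=0$, apply Lemma 3 to $R-u$ and $Q=P^u_{G[R]}$, and put $s(u)=0$.

(c) Let the third edge at $p$ be $pc$, and let $e_1,e_2$ be the first two elementary symmetric polynomials in $x_a,x_b,x_c$. The coefficients of $x_p^2$ and $x_p$ in $P_G$ show that $e_1$ and $e_2$ annihilate $P_{G-p}$. So does $(x_a+x_b)e_1-e_2=(x_a-x_b)^2$. Taking $x_a-x_b$ as a new variable shows that $P_{G-p}$ vanishes when $x_a=x_b$.

(d) The coefficient of $x_p^2x_q^2$ in $P_G$ is $\pm(x_a-x_b)P_{G-p-q}$. ∎

An *obstruction* is a null multigraph with no null proper subgraph. The only obstructions with at most two vertices are the loop and the triple edge.

Let $W$ be an obstruction other than the loop. It is loopless, and by Lemma 4(a), $W/R$ is null for every nonempty proper subset $R$. Taking $R=V(W)-v$ shows that $W$ has minimum degree at least 3. Also, every proper subset $R$ with $|R|\ge2$ has at least two boundary vertices, since otherwise $W/R$ is isomorphic to a proper subgraph of $W$.

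## 3. Sparse obstructions

**Theorem 5.** *Let $W$ be an obstruction with $\rho(W)\ge1$.*

*(a) We have $\rho(W)\le2$, and every proper subgraph has potential at least $\rho(W)+3$.*

*(b) If $|V(W)|\ge3$, then $W$ has a low triangle. If in addition $\rho(W)=2$, then $W=K_4$ or $W$ has two disjoint low triangles. In either case each vertex is avoided by some low triangle.*

In particular, every obstruction has potential at most 2.

*Proof.* We use induction on the size of $V=V(W)$. The loop and the triple edge satisfy the theorem, so let $|V|\ge3$. Potentials of sets refer to $W$ unless stated otherwise.

**Step 1.** *Every proper subgraph with at least two vertices has potential at least $\rho(W)+3\ge4$. If $R\ne V$, $|R|\ge2$ and $\rho(R)\le5$, then $W/R$ is an obstruction.*

Let $R\neq V$ and $|R|\ge2$. The null multigraph $W/R$ contains an obstruction $Y$, which must contain the contracted vertex. Adding to $W[R]$ the edges of $Y$ and their ends gives a strictly larger subgraph $H'$ of $W$ with
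$$\rho(H')=\rho(R)+\rho(Y)-5\le\rho(R)-3.$$

A maximal counterexample to the first assertion is not spanning, so it has the form $W[R]$. Then $\rho(H')<\rho(W)$, so $H'$ is a larger counterexample, a contradiction.

If $\rho(R)\le5$, then $\rho(H')\le2$. Hence $H'=W$ and $Y=W/R$.

**Step 2.** *Let $R\ne V$, $|R|\ge4$ and $\rho(R)\le6$. Suppose $W[R]+uv$ is not null for two boundary vertices $u,v$ of $R$. Then we can obtain a smaller obstruction $Y$ by replacing $W[R]$ with a clique $X$ of size 2 or 3 and redirecting $\partial R$ to $X$. It satisfies*
$$\rho(W)=\rho(R)+\rho(Y)-\rho_Y(X).\tag{2}$$

Take $s$ from Lemma 4(b) and an obstruction $Y\subseteq W_s$. The set $X=V(Y)\cap\{y_0,y_1,y_2\}$ is nonempty, so $\rho_Y(X)\ge5$. Replacing $Y[X]$ by $W[R]$ gives a subgraph of $W$ of potential $\rho(R)+\rho(Y)-\rho_Y(X)\le3$. By Step 1 this subgraph is $W$, which gives (2).

Thus $Y$ contains all of $\partial R$, and $s(u)\ne s(v)$ gives $|X|\ge2$. By (2), $\rho_Y(X)\le7$. So $Y[X]$ is $K_2$, of potential 7, or $K_3$, of potential 6.

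Call $R$ *dense* if $2\le|R|\le|V|-2$ and $\rho(R)\le5$.

**Case 1: there is a dense set.** Step 1 gives $\rho(W)\le2$, and (a) follows. We prove (b). Note that a low triangle of $W/R$ avoiding the contracted vertex is a low triangle of $W$.

If a dense set $R$ has potential 4, then $\rho(W)=1$ and $\rho(W/R)=2$, so we are done by induction. Assume that all dense sets have potential 5, and let $R$ be a minimal one. Then $\rho(W/R)=\rho(W)$. We are again done by induction, unless the contracted vertex lies in a low triangle $T$ of $W/R$.

In that case $|\partial R|=3$. Also $\rho(W)=2$, since otherwise $V(W/R)\setminus T$ is a dense set of potential 4. By induction, $W$ has a low triangle outside $R$. It remains to find one inside $R$.

Since $\rho(R)=5$, we have $|R|\equiv1\pmod3$, so $|R|\ge4$. Let $u,v,w$ be the ends in $R$ of the three edges of $\partial R$, with $u\ne v$. The multigraph $Z=W[R]+uv$ is null, since otherwise (2) gives $\rho(W)\le5+2-6=1$.

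An obstruction in $Z$ uses the new edge, so its vertex set is dense and therefore equals $R$. Since $\rho(Z)=2$, this obstruction is $Z$ itself.

Choose a low triangle $T'$ of $Z$ avoiding $w$. Vertices of $R-w$ have the same degree in $Z$ and in $W$. So $T'$ is a low triangle of $W$, unless $u,v\in T'$.

If $u,v\in T'$, then $\rho(R\setminus T')=5$, and minimality gives $R\setminus T'=\{w\}$. Thus $Z=K_4$ and $u,v,w$ are distinct. The argument above then shows that $W[R]+uw$ is also an obstruction. But $v$ has degree 2 in it, a contradiction.

**Case 2: there is no dense set.** We show that $W=K_4$, which satisfies the theorem.

If $|V|=3$, then $W$ has at least five edges and $\rho(W)\le0$. Hence $|V|\ge4$. So $W$ is simple, since the ends of parallel edges would form a dense set. If $|V|=4$, then $W=K_4$.

If $|V|=5$, then $W$ has eight edges and is the wheel with four spokes. This wheel is not null: the product of the squares of the four rim variables has coefficient $\pm2$.

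So suppose $|V|\ge6$. Then $W$ contains no diamond. We derive a contradiction from three claims.

**(i)** *No triangle contains two low vertices.*

Otherwise apply Lemma 4(d), where $a\ne b$ because there is no diamond. An obstruction in $W-p-q+ab$ uses the new edge, so its vertex set is dense.

**(ii)** *If $\rho(R)=6$ and $4\le|R|\le|V|-2$, then $|\partial R|\le4$.*

For distinct boundary vertices $u,v$, the multigraph $W[R]+uv$ is not null, since an obstruction in it would give a dense set. Take $Y$ and $X$ from Step 2. By (2), $\rho(Y)\ge1$. By (i), every low triangle of $Y$ meets $X$.

If $|X|=2$, then $\rho(Y)=2$. Each vertex of $X$ is avoided by a low triangle, which must contain the other vertex of $X$. So both are low, and $|\partial R|=4$.

If $|X|=3$, let $T$ be a low triangle of $Y$. If $T=X$, then $|\partial R|=3$. Otherwise $|T\cap X|=2$, because a common vertex has degree 3. The third vertex $p$ of $T$ sends two edges to $R$, so $\rho(R+p)\le5$. As $R+p$ is not dense, $|V\setminus R|=2$. Since $\rho(W)\ge1$, at most five edges meet these two vertices. They are therefore adjacent, and $|\partial R|\le4$.

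**(iii)** *If $p,q$ are adjacent low vertices, then the other two neighbors $a,b$ of $p$ are adjacent.*

Suppose not. Delete $p$ and identify $a,b$ to a vertex $c$. By Lemma 4(c), the resulting loopless multigraph contains an obstruction $Y$. It contains $c$. It does not contain $q$, whose degree has dropped to 2.

Put $R=(V(Y)-c)\cup\{a,b,p\}$. The edges of $Y$ together with $pa,pb$ form a spanning subgraph of $W[R]$ of potential $\rho(Y)+4\le6$. By Step 1, $W[R]$ has no other edges. There are two possibilities:

* $R=V-q$. Then $\rho(R)=\rho(W)+4$, so $\rho(Y)\ge1$.
* $|R|\le|V|-2$. Then $\rho(R)=6$, so $\rho(Y)=2$.

Since $W$ is simple and has no diamond, $Y$ is neither the triple edge nor $K_4$. So $Y$ has a low triangle.

Let $T$ be any low triangle of $Y$. The set $V(Y)\setminus T$ has at least two vertices and has potential at most 5 in $Y$. If $c\in T$, this set would be dense in $W$. Hence $T$ is a triangle of $W$ whose vertices have degree 3 in $W[R]$. By (i), two of them have neighbors outside $R$.

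If $R=V-q$, then $T+q$ contains a diamond. Otherwise $Y$ has two disjoint low triangles, which together with the edge $pq$ give $|\partial R|\ge5$, contradicting (ii). This proves (iii).

By (i) and (iii), each low vertex has at most one low neighbor. So the number of low vertices is at most $\frac12\sum_{d(v)\ge4}d(v)$. Therefore
$$\rho(W)=\sum_v\Big(5-\tfrac32d(v)\Big)\le\sum_{d(v)\ge4}\Big(5-\tfrac54d(v)\Big)\le0,$$
a contradiction. ∎

## 4. The lower bound for list coloring

A list 4-critical graph might contain many obstructions, because an obstruction can be 3-choosable. We show that each 3-colorable obstruction of positive potential costs only one factor of 3.

Call an obstruction $W$ *mild* if $\rho(W)=1$ and $x_vP_W\not\equiv0\pmod9$ for every $v\in V(W)$.

For a multigraph $G$ and a vertex $z$, call $(G,z)$ *sparse* if $\rho_G(U)\ge1$ for every nonempty $U$, and $\rho_G(U)\ge3$ whenever $z\in U$.

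In a sparse pair all obstructions are induced and avoid $z$. They are also pairwise vertex-disjoint. Indeed, if distinct obstructions $W_1,W_2$ met, Theorem 5(a) would give
$$\rho(W_1\cup W_2)=\rho(W_1)+\rho(W_2)-\rho(W_1\cap W_2)\le\rho(W_2)-3<0.$$

**Lemma 6.** *Let $(G,z)$ be sparse, and suppose all the obstructions $W_1,\dots,W_k$ in $G$ are mild. Then $P_G^z\not\equiv0\pmod{3^{k+1}}$.*

*Proof.* We use induction on $k$. If $k=0$, then $G$ is not null. Let $k\ge1$ and $R=V(W_1)$.

Call $U$ *tight* if $R+z\subseteq U$ and $\rho_G(U)=3$. By submodularity, tight sets are closed under intersection. If tight sets exist, let $U_0$ be the smallest. Some edge $e$ joins a vertex $v\in R$ to $U_0\setminus R$, since otherwise $\rho_G(U_0\setminus R)=2$. If there are no tight sets, choose any $v\in R$.

Write $P_{W_1}=3Q$ and $P_G^z=3^kQN$, where $N$ is the product of $P_{W_2}/3,\dots,P_{W_k}/3$ and the factors of the remaining edges. Apply Lemma 3 to $v$ and to $Q$ modulo 3, obtaining $s$. Let $G'$ be $G_s$ with $y_0$ and $z$ identified. Then
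$$P^z_{G'}=\pm3^{k-1}y_1y_2(y_1-y_2)N_s.$$
So $P_G^z\equiv0\pmod{3^{k+1}}$ would imply $P_{G'}^z\equiv0\pmod{3^k}$. By induction, it suffices to show that $(G',z)$ is sparse and has no obstructions besides $W_2,\dots,W_k$.

For $U\subseteq V(G')$ put $U^*=(U\setminus\{y_1,y_2\})\cup R$. If $z\in U$, then
$$\rho_{G'}(U)=\rho_G(U^*)-1+\delta+3\mu.$$
Here $\delta=0,2,1$ according as $U$ contains zero, one or both of $y_1,y_2$. The number $\mu$ counts the edges from $U^*\setminus R$ to vertices of $R$ whose images lie outside $U$.

This potential is at least 3 unless $U^*$ is tight and $\delta=\mu=0$. But if $U^*$ is tight and $\delta=0$, then $\mu$ counts $e$, because $s(v)\ne0$.

If $z\notin U$ and $U$ contains $y_1$ or $y_2$, then $\rho_{G'}(U)\ge\rho_G(U^*)-1+5\ge5$. All other potentials are unchanged. Thus $(G',z)$ is sparse. Its obstructions avoid $z,y_1,y_2$, so they lie in $G-R$. ∎

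**Lemma 7.** *Every 3-colorable obstruction $W$ with $\rho(W)\ge1$ is mild.*

*Proof.* We use induction on the number of vertices. The loop is not 3-colorable. The triple edge has polynomial $-3xy(x-y)$ and is mild.

Otherwise $W$ has a low triangle $T=\{p,q,r\}$, with outgoing edges $pa,qb,rc$. In a proper 3-coloring, $a,b,c$ do not all have the same color. Say $a$ and $b$ have different colors. Then $W'=W-T+ab$ is 3-colorable. The six edges meeting $T$ contribute the factor
$$(x_p-x_q)(x_q-x_r)(x_r-x_p)(x_p-x_a)(x_q-x_b)(x_r-x_c).$$
In it, $x_p^2x_q^2x_r$ has coefficient $x_a-x_b$, and $x_px_qx_r^2$ has coefficient $-x_c(x_a-x_b)$. Extracting coefficients with respect to $x_p,x_q,x_r$, we get
$$[x_p^2x_q^2x_r]P_W=\pm P_{W'},\qquad[x_px_qx_r^2]P_W=\pm x_cP_{W'}.\tag{3}$$
In particular, $W'$ is null. By Theorem 5(a), every subgraph of $W'$ has potential at least $\rho(W)\ge1$.

For any $v\in V(W')$, adding a new vertex $z$ and the edge $zv$ to $W'$ gives a sparse pair. Its obstructions are disjoint and all contain the new edge $ab$, so there is exactly one. This obstruction is mild by induction. It has potential 1, so $\rho(W)=1$.

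Lemma 6 now gives $x_vP_{W'}\not\equiv0\pmod9$ for every $v\in V(W')$. The first identity in (3) shows that $x_vP_W\not\equiv0\pmod9$ for $v\notin\{p,q\}$. The second shows the same for $v\in\{p,q\}$. ∎

**Proof of the lower bounds in Theorem 2.** Let $G$ be list 4-critical. If $G$ is not 3-colorable, then it is 4-critical, and $\rho(G)\le2$ by [9] or by Lemma 8 below.

Suppose $G$ is 3-colorable. Let $U$ be a maximal set, possibly empty, with $\rho_G(U)\le0$. We must show that $U=V(G)$. Suppose not.

Let $G'=G/U$, with contracted vertex $z$. If $U$ is empty, let $z$ be a new isolated vertex instead. For nonempty $S\subseteq V(G)\setminus U$, maximality gives
$$\rho_{G'}(S)\ \ge\ \rho_{G'}(S+z)-5\ =\ \rho_G(U\cup S)-\rho_G(U)\ \ge\ 1.$$
So $(G',z)$ is sparse. Its obstructions are subgraphs of $G$, so they are mild by Lemma 7. By Lemma 6, $P^z_{G'}\ne0$ over the integers.

Take any lists of three integers, and color $G[U]$ from them. Substitute these colors into the product of $x_u-x_v$ over the edges not inside $U$. The top-degree part of the resulting polynomial represents $P^z_{G'}$, so it has a monomial with all exponents at most 2. By the Nullstellensatz, the coloring extends to $G$. Thus $G$ is 3-choosable, a contradiction. ∎

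## 5. The lower bound for DP-coloring

A *system* is a finite multiset $E$ of constraints $g\ne0$, where each $g$ is an affine function over $\mathbb F_3$ of at most two variables. Let $V(E)$ be the set of variables that occur, and let $r(E)$ be the rank of the linear parts. The *graph* of $E$ is the multigraph on $V(E)$ with one edge for each two-variable constraint.

A nonempty system is *connected* if it has no constant constraints and its graph is connected. A common zero of its linear parts is then determined by any one coordinate, so $r(E)$ is $|V(E)|-1$ or $|V(E)|$. We call the system *balanced* in the first case and *unbalanced* in the second. After changing signs of variables, every constraint of a balanced system has the form $x_u-x_v\ne c$.

A system is *critical* if it is unsolvable but all its proper subsystems are solvable. The *trivial* critical system is $\{0\ne0\}$. Every other critical system is connected, and each of its variables occurs in at least three constraints. Deleting a constraint from a critical system does not lower the rank. Otherwise we could adjust a solution of the remaining constraints to satisfy the deleted one.

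A *twisted pair* consists of two constraints, each involving the same two variables, whose linear parts are independent. Let $\nu(E)$ be the maximum number of twisted pairs on disjoint pairs of variables, and put
$$\sigma(E)=8r(E)-5|E|-\nu(E).$$

**Lemma 8.** *Let $E$ be a balanced critical system with graph $G$. Then $\rho(G)\le2$, and every proper subgraph has potential at least $\rho(G)+3$. Moreover, $\sigma(E)\le-6$, with equality only if $G=K_4$.*

*Proof.* Write all constraints as $x_u-x_v\ne c$, and use induction on $|V(G)|$.

For $2\le|R|<|V(G)|$, take a solution $\varphi$ of the constraints inside $R$. In the other constraints, substitute $x_v=\varphi(v)+t$ for $v\in R$. This gives an unsolvable balanced system with graph $G/R$. A critical subsystem of it involves $t$, and its graph has potential at most 2 by induction.

The argument of Step 1 of Theorem 5 now applies unchanged: proper subgraphs with at least two vertices have potential at least $\rho(G)+3$. By the Nullstellensatz over $\mathbb F_3$, the loopless multigraph $G$ is null, so it contains an obstruction. Hence $\rho(G)\le2$, and the bound also holds for one-vertex subgraphs.

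With $r=r(E)\ge1$ we get $3|E|\ge5r+3$. So $\sigma(E)\le-5-r/3$, and thus $\sigma(E)\le-6$. Equality requires $r\le3$ and $5|E|=8r+6$, so $r=3$ and $|E|=6$. Then $\rho(G)=2$, and the subgraph bound excludes parallel edges. Thus $G=K_4$. ∎

**Theorem 9.** *Every critical system satisfies $\sigma(E)\le-5$.*

*Proof.* Let $E$ be a counterexample with the fewest variables, and put $V=V(E)$. Then $\sigma(E)\ge-4$ and $|V|\ge2$. By Lemma 8, $E$ is unbalanced.

When a system $Y$ is obtained by a substitution, $Y^*$ denotes the corresponding constraints of $E$.

**Step 1.** *A connected proper subsystem $F$ has $\sigma(F)\ge0$, and has $\sigma(F)\ge1$ if it is unbalanced.*

Take a largest counterexample $F$ and a solution $\varphi$ of it. If $F$ is unbalanced, substitute $x_v=\varphi(v)$ for $v\in V(F)$. If $F$ is balanced, substitute $x_v=\varphi(v)+s_vt$, where $s$ is a nonzero common zero of its linear parts.

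This turns $E\setminus F$ into an unsolvable system with fewer variables. Let $Y$ be a critical subsystem of it. Some constraint of $Y^*$ meets $V(F)$, so $F'=F\cup Y^*$ is connected. Also $r(F')=r(F)+r(Y)$.

Twisted pairs of $Y$ avoiding $t$ are twisted pairs of $F'$ outside $V(F)$. Hence
$$\sigma(F')\le\sigma(F)+\sigma(Y)+\varepsilon\le-5,$$
where $\varepsilon=1$ if $F$ is balanced and $\varepsilon=0$ otherwise. So $F'\ne E$, and $F'$ is a larger counterexample, a contradiction.

Two constraints of rank 1 have $\sigma=-2$, and a balanced diamond has $\sigma=-1$. Therefore:

$(\ast)$ *No two constraints of $E$ have proportional linear parts, and $E$ contains no balanced diamond.*

**Step 2.** *If $F\subseteq E$ is connected and unbalanced, and $R=V(F)\ne V$, then $\sigma(F)\ge3$.*

Choose such an $F$ with $\sigma(F)$ minimum, and suppose $\sigma(F)\le2$. By $(\ast)$, $|R|\ge2$. By Step 1, $F$ contains all constraints inside $R$. Let $e_0$ be a constraint joining some $u\in R$ to $V\setminus R$, and let $\varphi$ solve $F$.

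There is a solution $\varphi'$ of $F$ with $\varphi'(u)\ne\varphi(u)$. Otherwise, adding the constraint $e:\ x_u\ne\varphi(u)$ to $F$ creates a critical system $Z\ni e$. Then $Z-e$ is connected and unbalanced, with $\sigma(Z-e)=\sigma(Z)+5\le0$, contrary to Step 1.

In $E\setminus F$, substitute $x_v=\varphi(v)+(\varphi'(v)-\varphi(v))t$ for $v\in R$, and add the constraint $t\ne2$. The result is unsolvable and has fewer variables. Let $Y$ be a critical subsystem of it. As before, $F'=F\cup Y^*$ is connected.

Suppose $Y$ involves $t$ and is unbalanced. Then
$$r(F')=r(F)+r(Y)-1,\qquad|Y^*|\ge|Y|-1,\qquad\nu(F')\ge\nu(F)+\nu(Y)-1.$$
So $\sigma(F')\le\sigma(F)+\sigma(Y)-2\le-5$, which is impossible.

Thus $Y$ avoids $t$ or is balanced. In both cases $\sigma(F')\le\sigma(F)+\sigma(Y)\le-3$, so $F'=E$ by Step 1. Then $e_0\in Y^*$, so $Y$ involves $t$ and is balanced. Since $\sigma(E)\ge-4$, Lemma 8 shows that $\sigma(F)=2$ and that the graph of $Y$ is $K_4$.

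So $V\setminus R$ is a balanced triangle $pqw$, and each of its variables has exactly one further constraint, which joins it to $R$. After an affine change of $x_q$, three of the constraints read
$$x_p\ne x_q,\qquad x_p\ne f_1,\qquad x_q\ne f_2,$$
where each $f_i$ depends on one variable of $R$. The functions $f_1,f_2$ are not identical, since there is no balanced diamond.

A solution of $F$ satisfying the constraint $e:\ f_1\ne f_2$ would extend to $E$: put $x_p=f_2$, then choose $x_w$, then $x_q$. Hence $F+e$ contains a nontrivial critical system $Z\ni e$.

If $Z$ is balanced, then $Z-e$ is connected and $\sigma(Z-e)\le-1$, contrary to Step 1. Otherwise $Z-e$ has full rank, so all its components are unbalanced, and $\sigma(Z-e)\le\sigma(Z)+6\le1$. But $\sigma$ is additive over components, and each component has $\sigma\ge\sigma(F)=2$ by the choice of $F$. This contradiction proves Step 2.

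Let $d(v)$ be the number of constraints involving $v$. Call $v$ *low* if $d(v)=3$ and *high* otherwise. Write the constraints at a low variable $p$ as $e_i:\ x_p\ne f_i$ for $i=1,2,3$.

**Step 3.** *No low variable lies in a twisted pair. If $e_3$ joins $p$ to a low variable $q$, then $f_1,f_2$ depend on distinct variables and $E$ contains the constraint $f_1\ne f_2$.*

By $(\ast)$, $f_1-f_2$ is not constant. Solve $f_1=f_2$ for one variable, and substitute into $E\setminus\{e_1,e_2,e_3\}$. The result is unsolvable, since a solution would forbid at most two values of $x_p$.

Let $Y$ be a critical subsystem of it, and put $F=Y^*\cup\{e_1,e_2\}$. This is a connected proper subsystem of rank $r(Y)+2$, so
$$\sigma(F)=\sigma(Y)+6+\nu(Y)-\nu(F).\tag{4}$$

If $e_1,e_2$ form a twisted pair, then neither of their variables occurs in $Y$, so $\nu(F)\ge\nu(Y)+1$. Then $F$ is unbalanced with $\sigma(F)\le0$, contrary to Step 1. This proves the first assertion.

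Now let $e_3$ join $p$ to a low variable $q$. By $(\ast)$ and the first assertion, $q$ does not occur in $f_1$ or $f_2$. It occurs only twice after the substitution, so it is not in $Y$, and hence not in $F$.

We have $\nu(F)\ge\nu(Y)-1$, so (4) gives $\sigma(F)\le2$. By Step 2, $F$ is balanced. Thus $f_1,f_2$ depend on distinct variables $a,b$, and $Y$ is trivial or balanced. By (4) and Step 1, $\sigma(Y)\ge-6$.

If $Y$ is nontrivial, its graph is $K_4$ by Lemma 8. Then $F$ contains a triangle each of whose vertices is adjacent to $a$ or $b$. This gives a balanced diamond, contrary to $(\ast)$. So $Y$ is trivial, which means that $Y^*$ is the constraint $f_1\ne f_2$.

**Step 4: counting.** In Step 3, the constraints $e_1$, $e_2$ and $f_1\ne f_2$ form a balanced triangle. A low variable with two low neighbors would lie in two such triangles forming a balanced diamond.

So the low variables induce $i$ isolated vertices and $j$ isolated edges, for some $i$ and $j$. Let $h$ be the number of constraints involving only high variables. Step 3 assigns such a constraint to each end of the $j$ edges. These constraints are distinct by $(\ast)$, so $h\ge2j$.

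Let $N$ be the number of high variables. Let $D\ge0$ be the number of one-variable constraints plus $\sum_{v\text{ high}}(d(v)-4)$. We have $|V|=N+i+2j$ and $|E|=h+3i+5j$. Summing degrees gives
$$2h+3i+4j=4N+D.\tag{5}$$
Consequently $8|V|-5|E|=-(h+i+j+2D)$. Since $\sigma(E)\ge-4$,
$$h+i+j+2D\le4.\tag{6}$$

*Suppose $j=0$.* Give the high variables independent uniformly random values. Each of the $h$ constraints fails with probability $1/3$. At a low variable, the functions $f_1,f_2,f_3$ share no variable and at most one is constant. So they take three distinct values with probability $2/9$.

Since $E$ is unsolvable, $3h+2i\ge9$. Then (6) gives $D=0$, and (5) leaves only $(h,i,N)=(4,0,2)$. But four two-variable constraints on the same two variables contradict $(\ast)$.

*Suppose $j\ge1$.* Then $h\ge2j$, (5) and (6) force $j=1$, $h=2$, $i=D=0$ and $N=2$. Let $a,b$ be the high variables and $p,q$ the low ones. After affine changes of the individual variables, $E$ consists of
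$$x_a\ne\pm x_b,\qquad x_p\notin\{x_a,x_b\},\qquad x_q\notin\{x_a,-x_b\},$$
and one constraint joining $p$ and $q$.

The four solutions of $x_a\ne\pm x_b$ give four distinct admissible pairs $(x_p,x_q)=(-x_a-x_b,\,-x_a+x_b)$. The last constraint forbids only three pairs. So $E$ is solvable, a final contradiction. ∎

**Proof of the lower bound in Theorem 1.** Let $G$ be DP 4-critical with $n$ vertices and $m$ edges. Take a 3-cover with no coloring, and extend its matchings to perfect matchings. Every permutation of $\mathbb F_3$ is affine, so the cover is a critical system with graph $G$. Since $G$ is simple, $\nu=0$.

If the system is balanced, Lemma 8 gives $5n-3m\le2$. Otherwise it has rank $n$, and Theorem 9 gives $8n-5m\le-5$. ∎

## 6. Sharpness

### List coloring, and DP-coloring with $n\le25$

Let $n\ge6$, and let $G$ be a 4-critical graph with $n$ vertices and $\lceil(5n-2)/3\rceil$ edges. Then $\rho(G)\ge0$. By Lemma 8, applied to the constraints $x_u\ne x_v$, every proper subgraph has potential at least 3.

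By our lower bounds, no proper subgraph is list 4-critical. If $n\le25$, none is DP 4-critical either, since $\frac{5n'-2}{3}\le\frac{8n'+5}{5}$ exactly when $n'\le25$. So $G$ is list 4-critical, and it is DP 4-critical when $n\le25$. This completes the proof of Theorem 2.

### DP-coloring with $n\ge25$

A *gadget of length $t\ge1$* has vertices $c_0,\dots,c_t$. For each $1\le i\le t$ it has two adjacent vertices $a_i,b_i$, both joined to $c_{i-1}$ and $c_i$. It also has a vertex $w$ joined to $c_0$ and $c_t$. We write $u=c_0$. The gadget has $3t+2$ vertices and $5t+2$ edges.

Write $n=5k+3j$ with $0\le j\le4$, so that $k\ge3$. Take disjoint gadgets $D_1,\dots,D_k$ of total length $k+j$, where $D_i$ has terminals $u_i,w_i$. Add the edges $w_iu_{i+1}$ for $i<k$, and the edges $u_1u_2$ and $w_{k-1}w_k$. The resulting graph $G$ has $n$ vertices and $8k+5j+1=\lceil8n/5\rceil+1$ edges.

**$G$ is not DP 3-colorable.** Use the constraint $x_w\ne-x_{c_t}$ in each gadget, and ordinary inequality on all other edges. The diamonds force $x_{c_t}=x_u$, so in each gadget $x_u=0$ or $x_w=0$.

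Since $u_2$ is adjacent to both $u_1$ and $w_1$, we get $x_{u_2}\ne0$. Then $x_{w_2}=0$, $x_{u_3}\ne0$, and so on, up to $x_{w_{k-1}}=0$. But $w_{k-1}$ is adjacent to both $u_k$ and $w_k$, a contradiction.

**$G-e$ is DP 3-colorable for every edge $e$.** Fix a 3-cover with perfect matchings. Gadgets have the following three properties.

1. *Every color of $u$ extends to the gadget. The gadget is also colorable with one color forbidden at $w$.* Color greedily from $c_0$ to $c_t$, and then color $w$. For the second assertion, start with the color of $u$ matched to the forbidden color.

2. *A gadget minus an edge is colorable with one color forbidden at each of $u$ and $w$.* If the missing edge is at $w$, use the same greedy order. Otherwise color $w,c_0,c_t$, and proceed greedily from both ends toward the damaged diamond. Finish with its vertices $a_i,b_i$, leaving one of degree 2 for last.

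3. *If a new vertex $y$ is joined to $u$ and $w$, then at most one color of $y$ fails to extend to the gadget.* Name the colors so that the matchings on $yu$ and $yw$ are identities. For each color $\alpha$ of $u$, fix an extension, and let $g(\alpha)$ be its color at $w$. If the color $\beta$ of $y$ fails, then $g(\alpha)=\beta$ for both $\alpha\ne\beta$. This cannot hold for two values of $\beta$.

Suppose $e$ has no end in $D_1\cup D_k$. By property 3, the two end gadgets only forbid at most one color at $u_2$ and at most one at $w_{k-1}$. Color the other gadgets from both ends toward $e$ using property 1. If $e$ lies inside a gadget, finish with property 2.

Suppose $e$ has an end in $D_1$. Color $D_{k-1}\cup D_k$ using properties 3 and 1. Then color $D_{k-2},\dots,D_2$ using property 1, and finally color $D_1$ using property 1 or 2. If $e$ has an end in $D_k$, proceed in the opposite direction.

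Thus $G$ is DP 4-critical, which completes the proof of Theorem 1. ∎
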